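\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}
\newcommand{\PTAS}{\textsf{PTAS}}

\title{Local Search in Polynomial-Expansion Graphs without Divisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Har-Peled and
  Quanrud that local search is a \PTAS{} for \textsf{Dominating Set} in
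  graphs with polynomial expansion. The proof consists of two
  elementary lemmas and an exchange argument. It constructs no
  division, and does not bound the expansion of any auxiliary graph.

  For expansion of order $k$, exchanges of size $O(\eps^{-(2k+3)})$
  suffice, compared with the original
  $O(\eps^{-(2k+6)}\log^{2k+5}(1/\eps))$. The same two lemmas handle
  demands, reach and connectivity constraints.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
To find a small dominating set, start with any dominating set, and keep
making it smaller by changing a few vertices at a time. Har-Peled and
Quanrud \cite{HQ17} proved that this gives a $(1+\eps)$-approximation
in every class of graphs with polynomial expansion.

Their analysis has several stages. Each vertex of the local and optimal
solutions is grouped with the vertices it dominates into a
\emph{flower}. A random permutation argument shows that the graph of
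touching flowers has polynomial expansion. A separator theorem is then
applied recursively to build a division of this graph. Finally, the
excess of the division is bounded, and local optimality is summed over
its clusters. The purpose of this note is to show that the theorem
needs considerably less.

\paragraph{Plan of attack.}
We keep the flowers and make two changes. First, a single improving
exchange is enough to refute local optimality. So, after splitting the
flowers in two, we keep the more profitable side and discard the other.
Second, we find the split by growing a clique minor in the \emph{input}
graph, whose expansion is already known.
Figure~\ref{fig:compare} compares the resulting proof with the earlier
ones.

\begin{figure}[t]
  \centering\small
  \begin{tabular}{|p{0.22\linewidth}|p{0.22\linewidth}|%
    p{0.22\linewidth}|p{0.22\linewidth}|}
    \hline
    Step & Original \cite{HQ17} & By contraction \cite{CG15,BC26}
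    & This note\\
    \hline
    Expansion of the auxiliary graph
    & Random permutation lemma
    & It is a shallow minor (unit demands)
    & Not needed\\
    \hline
    Separators & Cited & Cited
    & Proved directly (Lemma~\ref{lem:split})\\
    \hline
    Division and its excess & Recursive construction
    & Recursive construction & Not needed\\
    \hline
    Use of local optimality & Summed over all clusters
    & Summed over all clusters
    & Used for one set (Lemma~\ref{lem:descent})\\
    \hline
  \end{tabular}
  \caption{Ingredients in the analysis of local search for dominating
    set.}
  \label{fig:compare}
\end{figure}

\subsection{Background}

\paragraph{Dominating set.}
In a graph $G=(V,E)$, a set $X$ \emph{dominates} a vertex $v$ if it
contains $v$ or a neighbor of $v$. As in \cite{HQ17}, we are given sets
$R,D\subseteq V$ with $D$ dominating every vertex of $R$, and we seek a
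smallest subset of $D$ that does the same.

\paragraph{Polynomial expansion.}
This notion is due to Ne\v{s}et\v{r}il and Ossona de Mendez
\cite{NO12}. It covers minor-free graphs, and intersection graphs of
low-density objects \cite{HQ17}. Such graphs have strongly sublinear
separators, by a theorem of Plotkin, Rao and Smith \cite{PRS94}, which
builds on Alon, Seymour and Thomas \cite{AST90}. Dvo\v{r}\'ak and Norin
\cite{DN16} proved the converse for classes closed under subgraphs.

\paragraph{Further related work.}
The analysis of local search by separators originates with Chan and
Har-Peled \cite{CH12} and Mustafa and Ray \cite{MR10}. It relies on the
divisions of Frederickson \cite{Fre87}; see \cite{HQ16} for the version
used in \cite{HQ17}. For domination in minor-free graphs, Cabello and
Gajser \cite{CG15} obtain the auxiliary graph by contracting stars.
Browne and Chang \cite{BC26} contract Voronoi cells, and observe that
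for bounded radius this preserves polynomial expansion. Contraction,
followed by the separator theorem and a division, is the shortest
earlier route we know for unit demands, and it gives an exchange size
comparable to ours. For larger demands, the only earlier proof we know
is that of \cite{HQ17}.

\subsection{Our results}

We prove the following without relying on any cited result.
\begin{compactenum}[(A)]
\item \textbf{\PTAS{} for dominating set.} In graphs with polynomial
  expansion of order $k$, local search with exchanges of size
  $O(\eps^{-(2k+3)})$ gives a $(1+\eps)$-approximation. This is
  Theorem~\ref{thm:main}, and it implies the main theorem of
  \cite{HQ17}.
\item \textbf{Demands, reach and connectivity.} The same bound holds
  for these variants, see Lemmas~\ref{lem:demand}
  and~\ref{lem:connected}. It also holds for independent set and vertex
  cover, see Observation~\ref{obs:other}.
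\item \textbf{Geometric set cover and hitting set.} For objects of
  density $\rho$ in $\mathbb{R}^d$, $d\ge2$, we recover the exchange
  size $O(\rho/\eps^d)$ of \cite{HQ17}, see Theorem~\ref{thm:geom}.
\end{compactenum}

\paragraph{Low level technical contributions.}
Lemma~\ref{lem:descent} replaces divisions by an averaging argument. It
is in the spirit of the density arguments used to find sublinear
expanders \cite{KS96,SS15}. The two-case shrinking process in
Lemma~\ref{lem:split} is that of Plotkin, Rao and Smith \cite{PRS94},
which was also adapted recently to induced minors \cite{FKLL26}. What we
add is that it can be run on \emph{overlapping} flowers. When the clique
model is minimal, each of its members is met by a flower that meets no
other member, and this is all the process needs. This observation takes
the place of the random permutation lemma. Flowers, shallow packings and
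the exchanges themselves come from \cite{HQ17}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} has the definitions. The complete proof of the
main theorem is in Sections~\ref{sec:descent}, \ref{sec:packings}
and~\ref{sec:result}. The rest of Section~\ref{sec:approx} treats
extensions, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs with polynomial expansion}

\begin{defn}
  A set $C$ of vertices of $G$ is \emphi{$r$-shallow} if the induced
  subgraph $G[C]$ is connected and has radius at most $r$. An
  \emphi{$r$-shallow minor} of $G$ is a subgraph of a graph obtained by
  contracting disjoint $r$-shallow sets. A class of graphs has
  \emphi{polynomial expansion of order $k$} if there is a constant $c$
  such that, for all $r\ge1$, every $r$-shallow minor of a graph in the
  class has at most $cr^k$ edges per vertex.
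\end{defn}

We treat $c$ and $k$ as constants. The clique $K_h$ has $(h-1)/2$ edges
per vertex, so for every graph $G$ in the class,
\begin{equation}\label{eq:clique}
  K_h \text{ is not an $r$-shallow minor of $G$, where }
  h=\lfloor 2cr^k\rfloor+2 .
\end{equation}
This is the only property of $G$ that we use.

\subsection{Splits}

\begin{defn}
  Let $W$ be a set of vertices of a graph $H$. Its \emphi{boundary}
  $\partial W$ consists of the vertices of $W$ with a neighbor outside
  $W$. The other vertices of $W$ are \emphi{interior}.

  A \emphi{split} of $W$ is a pair of sets $W_1,W_2$ with union $W$,
  such that no edge joins $W_1\setminus W_2$ to $W_2\setminus W_1$. Its
  \emphi{overlap} is $|W_1\cap W_2|$. It is \emphi{$\beta$-balanced} if
  $|W_1|,|W_2|\le\beta|W|$.
\end{defn}

\section{Approximation algorithms}
\label{sec:approx}

The \emphi{$\lambda$-local search} algorithm maintains a feasible
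solution $L$, initially $D$. As long as there is a smaller feasible
solution $L'$ with $|L\triangle L'|\le\lambda$, it replaces $L$ by $L'$.
On a graph with $n$ vertices there are at most $n$ replacements, so the
running time is $n^{O(\lambda)}$.

\subsection{Following the better side}
\label{sec:descent}

In the next lemma, think of $\LL$ as the local solution and of $\MM$ as
the optimal one. Condition (i) will come from local optimality.

\begin{lemma}\label{lem:descent}
  Let $\alpha,\beta\in(0,1)$ and $a,b,\lambda\ge1$. Let $H$ be a graph
  whose vertex set is the disjoint union of $\LL$ and $\MM$. Suppose
  that, for every set $W$ of vertices,
  \begin{compactenum}[\quad(i)]
  \item if $|W|\le\lambda$, then
    $|W\cap\LL|\le|W\cap\MM|+b\,|\partial W|$, and
  \item if $|W|>\lambda$, then $W$ has a $\beta$-balanced split with
    overlap at most $a|W|^{1-\alpha}$.
  \end{compactenum}
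  Then
  \[
    |\LL|-|\MM|\;\le\;
    \frac{(2b+2)\,a}{1-\beta^\alpha}\,\lambda^{-\alpha}\,
    \bigl(|\LL|+|\MM|\bigr).
  \]
\end{lemma}

\begin{proof}
  For a nonempty set $W$, define its \emph{gain} and its \emph{rate} by
  \[
    g(W)=|W\cap\LL|-|W\cap\MM|-b\,|\partial W|
    \qquad\text{and}\qquad
    p(W)=g(W)/|W|\le1 .
  \]
  Let $|W|>\lambda$, and let $W_1,W_2$ be the split given by (ii), with
  overlap $z$. Both sides are nonempty, as $\beta<1$. A vertex lying in
  only one side is on the boundary of that side if and only if it is in
  $\partial W$. It therefore contributes equally to $g(W_1)+g(W_2)$ and
  to $g(W)$. A vertex lying in both sides contributes at most $2b+1$
  less to the former than to the latter. Since $|W_1|+|W_2|=|W|+z$ and
  $p(W)\le1$, we get
  \[
    g(W_1)+g(W_2)\;\ge\;g(W)-(2b+1)z
    \;\ge\;p(W)\bigl(|W_1|+|W_2|\bigr)-(2b+2)z .
  \]
  Hence one of the sides has rate at least
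  $p(W)-(2b+2)z/|W|\ge p(W)-(2b+2)a|W|^{-\alpha}$.

  Start with $W=\LL\cup\MM$, and keep passing to such a side until
  $|W|\le\lambda$. The initial rate is $(|\LL|-|\MM|)/(|\LL|+|\MM|)$,
  and the final rate is at most $0$, by (i). Listed from last to first,
  the sets that were split have sizes exceeding
  $\lambda,\lambda/\beta,\lambda/\beta^2,\ldots$. The total drop in the
  rate is thus at most
  $(2b+2)a\lambda^{-\alpha}\sum_{i\ge0}\beta^{i\alpha}$.
\end{proof}

\subsection{Dominating set}

\subsubsection{Shallow packings}
\label{sec:packings}

\begin{defn}[\cite{HQ17}]
  An \emphi{$(\omega,t)$-packing} of $G$ is a multiset of $t$-shallow
  sets, called \emphi{flowers}, such that each vertex of $G$ is in at
  most $\omega$ of them. Two flowers \emphi{touch} if they share a
  vertex or are joined by an edge of $G$. The \emphi{packing graph} has
  the flowers as vertices, with an edge between every two that touch.
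\end{defn}

Below, two sets \emph{meet} if they share an element.

\begin{lemma}\label{lem:split}
  Let $G$ have polynomial expansion of order $k$, and let
  $\alpha=1/(2k+3)$. Let $W$ be an $(\omega,t)$-packing of $G$ with $m$
  flowers, where $m$ is sufficiently large in terms of $c,k,\omega,t$.
  Then, in its packing graph $H$, the set $W$ has a $3/4$-balanced
  split with overlap at most $2m^{1-\alpha}$.
\end{lemma}

\begin{proof}
  Set $\delta=m^{-\alpha}$, $\ell=\lceil\log_{1+\delta}m\rceil$ and
  $r=(2\ell+2)(2t+1)$, and take $h$ from \eqref{eq:clique}. We have
  $r=O(m^\alpha\log m)$ and $h^2r=O(r^{2k+1})$, whereas
  $\delta m=m^{(2k+2)\alpha}$. So, for large $m$,
  \[
    \omega h^2r\le\delta m\le m/8 .
  \]
  A \emph{model} is a collection of disjoint $r$-shallow sets in $G$,
  each of size at most $hr$, every two of which are joined by an edge.
  By \eqref{eq:clique}, a model has fewer than $h$ members. Thus at
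  most $\omega h^2r\le\delta m$ flowers meet it (that is, meet one of
  its members).

  For $U\subseteq W$, let $N(U)$ be the set of flowers outside $U$ that
  touch a flower of $U$. A model $\KK$ \emph{fences} $U$ if
  \begin{compactitem}
  \item no flower of $U$ meets $\KK$, and
  \item all but at most $\delta(m-|U|)$ flowers of $N(U)$ meet $\KK$.
  \end{compactitem}
  The empty model fences $W$, and every fenced set $U$ has
  $|N(U)|\le2\delta m\le m/4$. We show that \emph{every fenced set $U$
  with $|U|>m/2$ has a fenced proper subset $U'$ with $|U'|\ge|U|/2$.}
  Starting from $W$, this leads to a fenced set $U$ with
  $m/4<|U|\le m/2$. Then $U\cup N(U)$ and $W\setminus U$ form the
  required split.

  So let $|U|>m/2$, and let $\KK$ be an inclusion-minimal model fencing
  $U$.

  \smallskip\noindent
  \textbf{Case 1: Some ball of radius $\ell$ in $H[U]$ has at most
  $|U|/2$ flowers.} Let $B_0\subseteq\cdots\subseteq B_\ell$ be the
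  balls of radii $0,\ldots,\ell$ around its center. Since
  $(1+\delta)^\ell\ge m$, there is an $i\ge1$ with
  $|B_i|\le(1+\delta)|B_{i-1}|$. Put $U'=U\setminus B_i$. The set
  $N(U')\setminus N(U)$ is contained in $B_i\setminus B_{i-1}$, so it
  has at most $\delta|B_i|=\delta(|U|-|U'|)$ flowers. Hence $\KK$
  fences $U'$.

  \smallskip\noindent
  \textbf{Case 2: There is no such ball.} Then every two balls of
  radius $\ell$ meet, and $H[U]$ has diameter at most $2\ell$. For each
  $C\in\KK$, some flower $F_C\in N(U)$ meets $C$ and no other member of
  $\KK$. Indeed, otherwise $\KK\setminus\{C\}$ would fence $U$.

  Fix a vertex $v$ in a flower $F\in U$. For each $C\in\KK$, there is a
  path in $H$ from $F$ to $F_C$ with at most $2\ell+2$ flowers, all but
  the last in $U$. These flowers contain a walk in $G$ from $v$ to $C$
  that uses at most $2t+1$ vertices per flower, and so at most $r$ in
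  total. Stop this walk just before it first enters $C$. By the choice
  of $F_C$, it now avoids every member of $\KK$.

  Let $C'$ consist of $v$ and the vertices of all these walks. The set
  $C'$ is $r$-shallow and has at most $hr$ vertices. It is disjoint
  from, and adjacent to, each member of $\KK$. Thus $\KK\cup\{C'\}$ is
  a model. Let $U'$ be the set of flowers of $U$ that do not meet $C'$.
  Then $F\notin U'$, and $|U\setminus U'|\le\omega hr\le m/8<|U|/2$.
  Every flower of $N(U')\setminus N(U)$ lies in $U\setminus U'$, and so
  meets $C'$. Hence $\KK\cup\{C'\}$ fences $U'$.
\end{proof}

\begin{corollary}\label{cor:local}
  Let $G$ have polynomial expansion of order $k$, let $\omega,t,b$ be
  constants, and let $\eps\in(0,1]$. There is a
  $\lambda=O(\eps^{-(2k+3)})$ with the following property. Suppose an
  $(\omega,t)$-packing of $G$ is partitioned into $\LL$ and $\MM$, and
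  in its packing graph every set $W$ of at most $\lambda$ flowers
  satisfies
  \begin{equation}\label{eq:local}
    |W\cap\LL|\le|W\cap\MM|+b\,|\partial W| .
  \end{equation}
  Then $|\LL|\le(1+\eps)|\MM|$.
\end{corollary}

\begin{proof}
  A subset of a packing is a packing. So Lemma~\ref{lem:split} gives
  condition (ii) of Lemma~\ref{lem:descent}, once $\lambda$ exceeds a
  constant. Taking $\lambda$ to be a large constant times
  $\eps^{-(2k+3)}$, we obtain $|\LL|-|\MM|\le(\eps/3)(|\LL|+|\MM|)$,
  which implies the claim.
\end{proof}

\subsubsection{The result}
\label{sec:result}

\begin{theorem}\label{thm:main}
  Let $G=(V,E)$ have $n$ vertices and polynomial expansion of order
  $k$. Let $R,D\subseteq V$, where $D$ dominates $R$, and let
  $\eps\in(0,1]$. For a suitable $\lambda=O(\eps^{-(2k+3)})$, and for
  every larger $\lambda$, the $\lambda$-local search algorithm returns,
  in $n^{O(\lambda)}$ time, a subset of $D$ that dominates $R$ and is
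  at most $1+\eps$ times larger than the smallest such subset.
\end{theorem}

\begin{proof}
  Let $L$ be the output, and let $M$ be an optimal solution. Each
  vertex of $R$ picks one vertex dominating it in $L$, and one in $M$.
  For each of the two solutions, the flower with \emph{head} $x$
  consists of $x$ and the vertices that picked $x$ in that solution.
  This gives families $\LL$ and $\MM$, with $|L|$ and $|M|$ flowers,
  which together form a $(4,1)$-packing. (A vertex of $L\cap M$ heads
  one flower in each family.) By Corollary~\ref{cor:local}, it suffices
  to verify \eqref{eq:local} with $b=1$.

  Let $W$ be a set of at most $\lambda$ flowers. Let $A\subseteq L$ be
  the set of heads of the flowers in $(W\setminus\partial W)\cap\LL$,
  and let $B\subseteq M$ be the set of heads of the flowers in
  $W\cap\MM$. We claim that
  \[
    L'=(L\setminus A)\cup B\subseteq D
  \]
  dominates $R$. Suppose $v\in R$ picked $x\in L$ and $y\in M$. If
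  $x\notin A$, then $x\in L'$. Otherwise, the flower of $x$ is interior
  to $W$. It shares $v$ with the flower of $y$, so the latter is in
  $W$, and $y\in B\subseteq L'$.

  Since $|L\triangle L'|\le|W|\le\lambda$, local optimality gives
  $|L|\le|L'|\le|L|-|A|+|B|$. Therefore
  \[
    |W\cap\LL|\le|A|+|\partial W|\le|B|+|\partial W|
    =|W\cap\MM|+|\partial W| . \qedhere
  \]
\end{proof}

\begin{remark}
  The proof of Lemma~\ref{lem:split} works for any fixed
  $\alpha\in(0,1/(2k+2))$. So the exponent $2k+3$ can be replaced
  throughout by any constant larger than $2k+2$.
\end{remark}

\subsubsection{Extensions -- multi-cover and reach}

Suppose each $v\in R$ has a \emphi{demand} $q(v)\le q$ and a
\emphi{reach} $t(v)\le t$, where $q,t\ge1$ are constants. A set
$X\subseteq D$ is \emph{feasible} if, for every $v\in R$, it has at
least $q(v)$ vertices within distance $t(v)$ of $v$. We assume that $D$
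is feasible.

\begin{lemma}\label{lem:demand}
  Theorem~\ref{thm:main} holds with these demand and reach constraints.
\end{lemma}

\begin{proof}
  As in \cite{HQ17}, we use nearest neighbors to form the flowers. Let
  $X\in\{L,M\}$. Every vertex $v$ ranks $X$ by distance from $v$,
  breaking ties by a fixed ordering of $V$. The flower of $x\in X$
  consists of the vertices within distance $t$ of $x$ that rank $x$
  among their first $q$.

  Suppose $v$ is in this flower, and $u$ is on a shortest path from $v$
  to $x$. By the triangle inequality, whatever precedes $x$ in the
  ranking of $u$ also precedes it in the ranking of $v$. So $u$ is in
  the flower too, and the flower is $t$-shallow. The flowers of $L$ and
  $M$ thus form a $(2q,t)$-packing.

  Each $v\in R$ picks its first $q(v)$ vertices in $L$, and likewise in
  $M$. They are within its reach, and their flowers contain $v$. Define
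  $A$, $B$ and $L'$ as before. If none of the picks of $v$ in $L$ is in
  $A$, then all of them are in $L'$. Otherwise, all its picks in $M$
  are in $B$. So $L'$ is feasible, and the rest of the proof is
  unchanged.
\end{proof}

\subsubsection{Extension: Connected dominating set}

Here the solution must also induce a connected subgraph, and local
search moves only between such solutions.

\begin{lemma}\label{lem:connected}
  Suppose $R=V$, all demands are positive, and $G[D]$ is connected.
  Suppose also that any two vertices of $D$ at distance at most $t$ in
  $G$ are joined by a shortest path inside $D$ (this is automatic for
  $t=1$). Then Lemma~\ref{lem:demand} holds for connected solutions.
\end{lemma}

\begin{proof}
  Take $\lambda$ from Corollary~\ref{cor:local} with $b=2t+1$, and use
  exchanges of size $(2t+1)\lambda$. Let $W,A,B,L'$ be as in the proof
  of Lemma~\ref{lem:demand}. We may assume $A\ne\emptyset$, as
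  otherwise \eqref{eq:local} is trivial.

  Every component of $G[L\setminus A]$ has a vertex adjacent to $A$,
  and the flower of this vertex is in $\partial W$. Unless $B=M$, every
  component of $G[B]$ has a vertex adjacent to $M\setminus B$, and its
  flower is also in $\partial W$. Hence $G[L']$ has at most
  $|\partial W|+1$ components.

  Label each vertex of $D$ by a component of $G[L']$ within distance
  $t$, giving the vertices of $L'$ their own components. If there are
  several components, some edge of $G[D]$ has differently labeled ends.
  Adding shortest paths from these ends to their components merges the
  two, at the cost of at most $2t$ vertices of $D$. Repeating this, we
  make $L'$ connected by adding at most $2t|\partial W|$ vertices.
  Local optimality now gives $|A|\le|B|+2t|\partial W|$, and
  \eqref{eq:local} follows.
\end{proof}

\subsubsection{Discussion}

\begin{observation}\label{obs:other}
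  Local search with $\lambda=O(\eps^{-(2k+3)})$ is also a \PTAS{} for
  vertex cover and independent set. Use the singletons of $L$ and of
  $M$ as flowers, so that they form a $(2,0)$-packing.

  For vertex cover, an edge with an end in $A$ has an end in $M$, and
  this end is in $B$. So $L'$ is a vertex cover, and the proof of
  Theorem~\ref{thm:main} applies.

  For independent set, the search starts from the empty set and moves
  to larger solutions. Remove from $L$ the heads of $W\cap\LL$, and add
  the heads of $(W\setminus\partial W)\cap\MM$. No added vertex is
  equal or adjacent to a remaining vertex of $L$, so the new set is
  independent. This gives \eqref{eq:local} with $\LL$ and $\MM$
  interchanged, and thus $|M|\le(1+\eps)|L|$.
\end{observation}

\subsection{Geometric applications}

An \emph{object} is a nonempty bounded subset of $\mathbb{R}^d$. A
collection of objects has \emphi{density} $\rho$ if every object $f$, in
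the collection or not, meets at most $\rho$ members whose diameter is at
least that of $f$. Constants in this section depend on $d$.

For such collections, a sphere gives a better split than
Lemma~\ref{lem:split}. This is well known \cite{MTTV97,SW98}, and the
proof below is a variant of the random sphere argument of
\cite{Har13,HQ17}.

\begin{lemma}\label{lem:sphere}
  Let $d\ge2$. There is a constant $\beta<1$ such that any collection
  of $m$ objects with density $\rho$, where $m/\rho$ exceeds a
  constant, has a $\beta$-balanced split in its intersection graph with
  overlap $O(\rho^{1/d}m^{1-1/d})$.
\end{lemma}

\begin{proof}
  Choose a point in each object. Let $\kappa$ be the number of balls of
  radius $1/2$ needed to cover a ball of radius $2$. Take a smallest
  closed ball containing at least $m/(2\kappa)$ of the points, with
  center $o$ and radius $s$. We have $s>0$, since no point is in more
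  than $\rho$ objects. By minimality, the ball $B$ of radius $2s$
  around $o$ contains at most $m/2$ of the points.

  Pick $x\in[s,2s]$ uniformly at random. Let $W_1$ be the set of
  objects meeting the closed ball of radius $x$ around $o$, and let
  $W_2$ be the set of objects meeting its complement. This is a split,
  with $|W_1\setminus W_2|\le m/2$ and
  $|W_2\setminus W_1|\le(1-1/(2\kappa))m$.

  An object of diameter $\Delta$ is in $W_1\cap W_2$ with probability
  at most $\Delta/s$, and only if it meets $B$. For $0<\Delta\le s$, we
  can cover $B$ by $O((s/\Delta)^d)$ balls of diameter $\Delta$. So $B$
  meets $O(\rho(s/\Delta)^d)$ objects of diameter at least $\Delta$. It
  follows that the $i$th largest object meeting $B$ is in $W_1\cap W_2$
  with probability $O((\rho/i)^{1/d})$. Summing over $i\le m$, the
  expected overlap is $O(\rho^{1/d}m^{1-1/d})$. For large $m/\rho$ this
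  is at most $m/(4\kappa)$, so $\beta=1-1/(4\kappa)$ works.
\end{proof}

\begin{theorem}\label{thm:geom}
  Consider a set of points and a collection of objects with density
  $\rho$ in $\mathbb{R}^d$, $d\ge2$, and let $\eps\in(0,1]$. Local
  search with $\lambda=O(\rho/\eps^d)$ gives a $(1+\eps)$-approximation
  for
  \begin{inparaenum}[(A)]
  \item covering the points by the fewest objects, and
  \item hitting the objects by the fewest points.
  \end{inparaenum}
\end{theorem}

\begin{proof}
  For (A), the flowers are the objects of $L$ and of $M$. For (B), each
  object picks one of its points in $L$ and one in $M$, and the flower
  of a point is its union with the objects that picked it. In both
  cases, let $H$ be the intersection graph of the flowers. The exchange
  in the proof of Theorem~\ref{thm:main} gives condition (i) of
  Lemma~\ref{lem:descent}, with $b=1$. If the flowers have density
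  $O(\rho)$, then Lemma~\ref{lem:sphere} gives condition (ii), with
  $\alpha=1/d$ and $a=O(\rho^{1/d})$, and the theorem follows.

  In (A), the density is at most $2\rho$. In (B), consider the flowers
  of one solution. A point lies in at most $\rho+1$ of them. Now let
  $f$ have diameter $\Delta>0$, and consider a flower of diameter at
  least $\Delta$ that meets $f$. Its objects all contain its head, so
  one of them has diameter at least $\Delta/2$. Either the object
  meeting $f$ is that large, or the head is within distance $\Delta/2$
  of $f$. In both cases, the flower has an object of diameter at least
  $\Delta/2$ that meets the closed $\Delta/2$-neighborhood of $f$. This
  neighborhood is covered by $O(1)$ balls of diameter $\Delta/2$, and
  no object belongs to two flowers of the same solution. So there are
  $O(\rho)$ such flowers.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

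The \PTAS{} for dominating set in graphs with polynomial expansion
follows from two facts. Overlapping flowers can be split by working in
the input graph, and one side of a split is almost as profitable as the
whole. The second fact does not refer to domination, and it may shorten
other analyses of local search that use divisions only to sum a linear
inequality. A concrete question left open here is whether the exchange
size can be reduced to $O(\eps^{-(2k+2)})$.

\end{document}
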